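\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\hel}{hel}

\title[Bernoulli convolutions with Salem parameter]{Absolute continuity and dimension of Bernoulli convolutions with Salem parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a self-similar measure with uniform contraction ratio $\lambda$ and uniform rotation is absolutely continuous if, after a small proportion of its digits is deleted at random, its entropy at scale $\lambda^n$ falls short of the maximum by at most a small power of $n$. No separation or arithmetic hypothesis is needed. We apply this to Bernoulli convolutions for which $\lambda^{-1}$ is a Salem number, the one case left out of the recent entropy criterion for algebraic parameters. These are absolutely continuous whenever the Garsia entropy is maximal and stays maximal under such a deletion. In particular, for every Salem number and every bias in $(0,1/e]$ with at most one exception, absolute continuity is equivalent to having dimension one.
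\end{abstract}

\subjclass[2020]{28A80, 60G30, 11R06}
\keywords{Bernoulli convolution, Salem number, absolute continuity, Garsia entropy}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of results for Bernoulli convolutions}

Our main theorem is a criterion for absolute continuity of self-similar measures which asks only for a bound on entropy. We begin with what it says about Bernoulli convolutions.

\begin{defi}[Bernoulli convolution]
Let $\lambda,v\in(0,1)$, and let $X_0,X_1,\dots$ be independent, each equal to $1$ with probability $v$ and to $0$ otherwise. The Bernoulli convolution $\mu_{\lambda,v}$ with parameter $\lambda$ and bias $v$ is the law of $\sum_{j\ge0}\lambda^jX_j$.
\end{defi}

\begin{defi}[Salem number]
A Salem number is a real algebraic integer greater than $1$ whose other conjugates lie in the closed unit disc, with at least one on the unit circle.
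\end{defi}

\begin{defi}[Thinned Garsia entropy]\label{defi:thin}
Let $q\in(0,1]$. A \emph{$q$-thinning} is a random set $A\subset\Z_{\ge0}$ which contains each integer independently with probability $q$. We put
\[
h_{\lambda,v}(q):=\lim_{n\to\infty}\frac1n\,\E_A\,H\Bigl(\sum_{j\in A,\ j<n}\lambda^jX_j\Bigr),
\]
where the Shannon entropy $H$ is computed for fixed $A$ and then averaged.
\end{defi}

By subadditivity the limit exists and is an infimum. The number $h_{\lambda,v}(1)$ is the usual Garsia entropy.

Let $\lambda\in(\frac12,1)$ be algebraic. If $\lambda^{-1}$ is not a Salem number, then it is now known that $\mu_{\lambda,v}$ is absolutely continuous exactly when $h_{\lambda,v}(1)>\log\lambda^{-1}$ \cite[Theorem A]{CFMZ2}. For a Salem number this strict inequality is impossible, because $\log\lambda^{-1}$ is then the largest value the Garsia entropy can take. However, the strict inequality implies that $h_{\lambda,v}(q)\ge\log\lambda^{-1}$ for some $q<1$, and this weaker condition still makes sense. We prove that it is sufficient.

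\begin{theo}\label{theo:salem}
Suppose that $\lambda^{-1}$ is a Salem number and let $v\in(0,1)$. If $h_{\lambda,v}(q)=\log\lambda^{-1}$ for some $q<1$, then $\mu_{\lambda,v}$ is absolutely continuous.
\end{theo}

If $h_{\lambda,v}(1)<\log\lambda^{-1}$, then $\mu_{\lambda,v}$ has dimension less than one and is singular. So only a critical case remains, in which the non-decreasing function $h_{\lambda,v}$ first reaches $\log\lambda^{-1}$ exactly at $q=1$. Deleting digits can be compared with changing the bias, and this gives a statement with no thinning in it.

\begin{theo}\label{theo:bias}
Suppose that $\lambda^{-1}$ is a Salem number and that $\dim\mu_{\lambda,v}=1$. Then $\mu_{\lambda,w}$ is absolutely continuous for every $w\in(v,1)$ such that
\begin{equation}\label{eq:bias}
v\log v^{-1}<w\log w^{-1}.
\end{equation}
In particular, for each Salem number there is $v_c\in[0,1/e]$ such that $\dim\mu_{\lambda,w}<1$ for $0<w<v_c$, and $\mu_{\lambda,w}$ is absolutely continuous for $v_c<w\le1/e$.
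\end{theo}

The unbiased case $w=\frac12$ satisfies \eqref{eq:bias} for every $v<\frac14$. Thus if the classical Bernoulli convolution at a Salem parameter is singular, then the dimension drops for every bias below $\frac14$.

\begin{rema}
We do not settle the critical case, and we cannot show that it occurs for only finitely many biases in $(1/e,1-1/e)$. We also do not decide whether any given Salem number has full dimension, and we know of none that has been proved to. What the theorems show is that the two open problems about Salem parameters, that of dimension and that of absolute continuity, have the same answer away from criticality.
\end{rema}

\subsection{Review of existing literature}

We refer to \cite{PSS} for the early history. Erd\H{o}s \cite{Erdos} proved that $\mu_{\lambda,1/2}$ is singular when $\lambda^{-1}\in(1,2)$ is a Pisot number. Solomyak \cite{Solomyak} proved absolute continuity for almost every $\lambda\in(\frac12,1)$, and Shmerkin \cite{Shmerkin} showed that the exceptions have Hausdorff dimension zero. For algebraic $\lambda$, the work of Hochman \cite{Hochman} gives
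\begin{equation}\label{eq:hochman}
\dim\mu_{\lambda,v}=\min\Bigl\{1,\frac{h_{\lambda,v}(1)}{\log\lambda^{-1}}\Bigr\};
\end{equation}
see \cite[Section 3.4]{BV} and \cite[equation (1)]{AFKP}.

Explicit absolutely continuous examples were found by Garsia \cite{Garsia62}, Varj\'u \cite{Varju}, Kittle \cite{Kittle}, and Kittle and Kogler \cite{KK1}. The sharp criterion quoted above is due to Cheng, Fang, Ma and Zhang \cite{CFMZ1,CFMZ2}. Closely related theorems of Kittle and Kogler, of Cohen and of Hokanson are described in \cite[Section 1.4]{CFMZ2}. The entropy criteria in these papers all rely on a surplus of entropy over $\log\lambda^{-1}$, which a Salem parameter never has.

At Salem parameters the Fourier transform has no power decay \cite[Lemma 5.2]{PSS}. Breuillard and Varj\'u \cite[Problem 3]{BV} asked whether the unbiased Garsia entropy is always maximal there. OpenAI \cite{OpenAI} proved singularity for the two quartic Salem numbers in $(1,2)$, and characterised all singular unbiased parameters by an infinite approximation condition. Cheng, Fang, Ma and Zhang \cite{CFMZ3} proved that the dimension drops in the quartic case for every bias. They also studied the R\'enyi dimensions in every degree.

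Full dimension does not imply absolute continuity in general. It fails to do so for non-Salem algebraic parameters with $h_{\lambda,v}(1)=\log\lambda^{-1}$ \cite{CFMZ2}, and for some projections of the Sierpi\'nski carpet \cite{SV}. The classical entropy criterion for absolute continuity is that of Garsia \cite[Theorem I.5]{Garsia63}. It requires the entropy at scale $\lambda^n$ to be within $O(1)$ of the maximum. For a Salem parameter, full dimension only gives $O(\log n)$, and this is the gap we close.

Our results have an analogue for directed polymers, where Junk and Lacoin \cite{JL} proved that strong and very strong disorder coincide. These correspond to singularity and to dimension drop. We do not use their method which, unlike ours, also covers the critical point.

\subsection{Statement of results for more general self-similar measures}

We work in the setting of \cite{Kittle}. Throughout, $F$ is an iterated function system on $\R^d$ with uniform contraction ratio and uniform rotation. That is, it consists of finitely many maps $x\mapsto\lambda Ux+a_i$ with probabilities $p_i>0$, where $\lambda\in(0,1)$ and $U$ is orthogonal. Let $X_0,X_1,\dots$ be independent with $\Prob[X_j=a_i]=p_i$. For $A\subset\Z_{\ge0}$, let $\mu_F^A$ be the law of
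\[
\sum_{j\in A}\lambda^jU^jX_j .
\]
The self-similar measure $\mu_F$ is the case $A=\Z_{\ge0}$.

We write $\eta_y$ for the centred Gaussian density on $\R^d$ with covariance $yI$. The letter $H$ denotes Shannon entropy for discrete measures and differential entropy for densities.

\begin{defi}[Entropy deficit]
For a $q$-thinning $A$ we define
\[
D_F(q,n):=\E_A\bigl[H(\mu_F^A*\eta_1)-H(\mu_F^A*\eta_{\lambda^{2n}})\bigr].
\]
\end{defi}

In this notation Garsia's criterion asks for $D_F(1,n)=O(1)$, while full dimension means $D_F(1,n)=o(n)$. Here is the main theorem.

\begin{theo}\label{theo:main}
For every $q\in(0,1)$ there is $\varepsilon>0$, depending only on $q$, with the following property. If $D_F(q,n)=O(n^{\varepsilon})$ as $n\to\infty$, then $\mu_F$ is absolutely continuous.
\end{theo}

Let $\Delta_{F,n}$ be the least distance between distinct atoms of $\mu_F^{[0,n)}$, and let
\[
h_F(q):=\inf_{n\ge1}\frac1n\,\E_A\,H\bigl(\mu_F^{A\cap[0,n)}\bigr),
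\]
which extends Definition \ref{defi:thin}.

\begin{coro}\label{coro:main}
Suppose that for every $\delta>0$ we have $\Delta_{F,n}\ge\lambda^ne^{-n^{\delta}}$ for all large $n$. If $h_F(q)\ge d\log\lambda^{-1}$ for some $q<1$, then $\mu_F$ is absolutely continuous.
\end{coro}

In the language of \cite{Kittle}, such a system has splitting rate $\lambda^{-1}$. This is exactly where both sides of the inequality in \cite[Theorem 1.13]{Kittle} vanish. When $d=1$, the densities we obtain lie in $L^s$ for some $s>1$, by \cite[Theorem 1.1]{KK2}.

\subsection{Outline of proof}

The overall plan comes from Varj\'u \cite{Varju} and Kittle \cite{Kittle}. We turn entropy into a measure of smoothness at a scale, improve the smoothness by convolution, and sum over scales. We measure smoothness with the squared Hellinger distance
\[
\hel(f,g):=\int\bigl(\sqrt f-\sqrt g\bigr)^2 .
\]

\begin{defi}[Roughness]
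The roughness of a probability density $g$ on $\R^d$ at scale $R$ is
\[
\omega_R(g):=\sup_{|z|\le R}\hel\bigl(g(\cdot-z),g\bigr).
\]
\end{defi}

Summable roughness is enough for absolute continuity.

\begin{lemm}\label{lemm:suff}
Let $\mu$ be a probability measure on $\R^d$ and let $r_n:=2^{-n^2}$. If
\[
\sum_{n\ge1}\omega_{\sqrt d\,r_n}\bigl(\mu*\eta_{r_{n+2}^2}\bigr)<\infty,
\]
then $\mu$ is absolutely continuous.
\end{lemm}

The hypothesis of Theorem \ref{theo:main} bounds the $n$th term by $O(n^{2\varepsilon-1})$, so we have to gain a small power of $n$. The convolution inequalities of \cite{Varju,Kittle} give such a gain when a measure splits into two factors which are each smooth. Our hypothesis gives no such splitting, as it may only allow us to delete a tiny proportion of the digits. The new ingredient is an inequality for factors which overlap almost completely.

\begin{theo}\label{theo:decrease}
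For every $k\ge3$ there is $c=c(k)\in(0,1)$, and there are $C$ and $L_0$ depending on $k$ and $d$, such that the following holds.

Let $(Z_j)_{j\in J}$ be countably many independent random vectors in $\R^d$, let $J=J_1\sqcup\dots\sqcup J_k$, and let $\sigma_i$ be the law of $\sum_{j\in J_i}Z_j$. Let $g_1,\dots,g_k$ be probability densities and put $f_i:=\sigma_i*g_i$. Let $L\ge L_0$, $0<\varphi\le e^{-L}$ and $0<R'\le R$. Suppose that
\begin{enumerate}
\item[(a)] $\sum_{j\in J}\|Z_j\|_\infty\le R/L$;
\item[(b)] $\sum_{j\in J}\bigl(1-|\E e^{\ii\langle\xi,Z_j\rangle}|^2\bigr)\ge kL$ whenever $|\xi|\ge1/R'$;
\item[(c)] the convolution of any $k-2$ of $f_1,\dots,f_k$ has roughness at most $\varphi$ at scale $R$.
\end{enumerate}
Then for $0<s\le e^{-L}R'$ we have
\[
\omega_s(f_1*\dots*f_k)\le C\bigl(e^{-cL}\varphi+s/R\bigr).
\]
\end{theo}

Combining a nearly smooth factor with a small factor that has Fourier decay is an idea of Shmerkin \cite{Shmerkin}. In our case the decay is only a small power of a logarithm, and it cannot flatten tall spikes of the density. We show instead, using the Loomis--Whitney inequality, that tall spikes carry much less mass than the roughness alone would allow. Inequalities which omit one summand at a time are familiar from the monotonicity of entropy \cite{ABBN}. There they gain a constant factor, whereas we need a power.

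Section \ref{sec:rough} contains the proofs of Theorem \ref{theo:decrease} and Lemma \ref{lemm:suff}. In Section \ref{sec:entropy} we bound roughness by entropy. In Section \ref{sec:thin} we study thinned measures, and show in particular that a small deficit by itself forces condition (b). The main results are deduced in Section \ref{sec:proof}, and Section \ref{sec:examples} gives further examples.

\section{Roughness at a scale}\label{sec:rough}

\subsection{No increase under convolution}

The function $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is jointly convex. So for probability densities $f,g$ and any probability measure $\nu$,
\begin{equation}\label{eq:mono}
\hel(f*\nu,g*\nu)\le\hel(f,g),\qquad \omega_R(g*\nu)\le\omega_R(g).
\end{equation}
We also use the standard bounds
\begin{equation}\label{eq:tv}
\hel(f,g)\le\|f-g\|_1\le2\hel(f,g)^{1/2}.
\end{equation}
For any measurable $u$ with $0\le u\le1$, the triangle inequality in $L^2$ gives
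\begin{equation}\label{eq:test}
\Bigl(\int uf\Bigr)^{1/2}\le\Bigl(\int ug\Bigr)^{1/2}+\hel(f,g)^{1/2}.
\end{equation}

Let $\zeta_R$ be the probability density proportional to $e^{-|x|/R}$. We call a positive function $W$ \emph{$R$-tempered} if $W(x)\le e^{|x-y|/R}W(y)$ for all $x$ and $y$. Constants written $C_d$ depend only on $d$.

\begin{lemm}\label{lemm:smooth}
For any probability density $g$, the function $g*\zeta_R$ is $R$-tempered and $\hel(g,g*\zeta_R)\le C_d\,\omega_R(g)$.
\end{lemm}

\begin{proof}
The first claim holds because $\zeta_R$ is $R$-tempered. Dividing a translation into steps of length at most $R$ shows that
\[
\hel(g,g(\cdot-z))\le(1+|z|/R)^2\,\omega_R(g).
\]
Integrate this against $\zeta_R$ and use convexity.
\end{proof}

\begin{lemm}\label{lemm:plancherel}
Let $W$ be $R$-tempered, and let $\kappa$ be a finite signed measure supported in $\{|x|\le2R\}$. Then for every real $u\in L^1$,
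\[
\int\frac{(\kappa*u)^2}{W}\le C_d\,\|\widehat\kappa\|_\infty^2\int\frac{u^2}{W}.
\]
\end{lemm}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of side $R$. The function $\kappa*(u\one_Q)$ is supported in the $2R$-neighbourhood of $Q$. These neighbourhoods have bounded overlap, and on each of them $W$ varies by a bounded factor. It remains to apply Plancherel's theorem to each $\kappa*(u\one_Q)$.
\end{proof}

\subsection{Tall spikes are rare}

If $\hel(f,f*\zeta)\le\varphi$, then the set where $f$ is much larger than $f*\zeta$ has mass $O(\varphi)$, and in general no more can be said. For a convolution the mass decays with the height.

\begin{lemm}\label{lemm:spike}
Let $k\ge2$, and let $\zeta,f_1,\dots,f_k$ be probability densities. Let $f:=f_1*\dots*f_k$, and let $f^{(l)}$ be the same convolution with $f_l$ omitted. Suppose that $\hel(f^{(l)},f^{(l)}*\zeta)\le\varphi$ for every $l$. Then for $4^{2k}\le t\le1/(4\varphi)$,
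\[
\int_{\{f>t\,f*\zeta\}}f\le4\varphi\,t^{-1/(2k)}.
\]
\end{lemm}

\begin{proof}
Let $E:=\{f>t\,f*\zeta\}$ and $P:=\int_Ef$. We may assume that $P>0$. By the definition of $E$ we have $\int_Ef*\zeta\le P/t$. So \eqref{eq:mono} and \eqref{eq:test} give $\sqrt P\le\sqrt{P/t}+\sqrt\varphi$, and hence $P\le4\varphi\le1/t$. We can therefore choose $\alpha\in(0,\frac12]$ with $P^{-\alpha}=\sqrt t$.

Let $V_1,\dots,V_k$ be independent with densities $f_1,\dots,f_k$, and put
\[
u_l(x):=\Prob[x+V_l\in E],\qquad G_l:=u_l\Bigl(\sum_{i\ne l}V_i\Bigr).
\]
Then $G_l$ takes values in $[0,1]$, does not depend on $V_l$, and has mean $P$. The Loomis--Whitney inequality for product measures \cite{LW,Finner} gives
\[
\E\prod_{l=1}^kG_l^{1/(k-1)}\le\prod_{l=1}^k(\E G_l)^{1/(k-1)}=P^{k/(k-1)}.
\]
Write $\E'$ for expectation conditional on $V_1+\dots+V_k\in E$. Then $\E'\prod_lG_l^{1/(k-1)}\le P^{1/(k-1)}$, and Jensen's inequality gives $\sum_l\E'\log G_l\le\log P$. Fix $l$ with $\E'\log G_l\le\frac1k\log P$. Integrating first over $V_l$, and then using Jensen's inequality again, we get
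\begin{equation}\label{eq:lower}
\E\,G_l^{1-\alpha}=P\,\E'G_l^{-\alpha}\ge P^{1-\alpha/k}=P\,t^{1/(2k)}.
\end{equation}

On the other hand $\int u_l\cdot(f^{(l)}*\zeta)=\int_Ef*\zeta\le P/t$. By concavity and the choice of $\alpha$,
\[
\int u_l^{1-\alpha}\cdot(f^{(l)}*\zeta)\le(P/t)^{1-\alpha}=P\,t^{\alpha-1/2}\le P.
\]
Now \eqref{eq:test} gives $\E\,G_l^{1-\alpha}=\int u_l^{1-\alpha}f^{(l)}\le2P+2\varphi$. The lemma follows by comparing this with \eqref{eq:lower}, since $t^{1/(2k)}\ge4$.
\end{proof}

\subsection{Quantitative decrease under convolution}

\begin{proof}[Proof of Theorem \ref{theo:decrease}]
Constants $C$ in this proof depend only on $k$ and $d$. Write $f:=f_1*\dots*f_k$, and let $\varphi_1:=C_d\,\varphi$ with the constant of Lemma \ref{lemm:smooth}. Set
\[
K:=(2\cdot9^k)^{2k},\qquad\theta:=\frac{\log(4K)}{L},\qquad m:=\Bigl\lfloor\frac1{3K\theta}\Bigr\rfloor,\qquad t:=K^m .
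\]
If $L_0$ is large enough, then
\[
\theta<1,\qquad1\le m\le L/4,\qquad4^{2k}\le t\le e^{L/3}\le1/(4\varphi_1).
\]

\emph{Step 1: removing the spikes.}
Let $F_i$ be the convolution of $g_i$ with all the $f_l$ for $l\ne i$, so that $f=\sigma_i*F_i$. Put $W_i:=F_i*\zeta_R$ and $W:=f*\zeta_R=\sigma_i*W_i$. By (a) and temperedness, $W/e\le W_i\le eW$.

The density $F_i$ is a convolution of $k$ densities, and omitting any one of them leaves at least $k-2$ of the $f_l$. So by (c), \eqref{eq:mono} and Lemma \ref{lemm:smooth}, we may apply Lemma \ref{lemm:spike} to $F_i$ with $\varphi_1$ in place of $\varphi$. For the same reason $\hel(F_i,W_i)\le\varphi_1$ and $\hel(f,W)\le\varphi_1$.

Write $F_i-W_i=u_i+e_i$, where $e_i$ is the restriction of $F_i-W_i$ to $\{F_i>tW_i\}$. Off this set we have $(F_i-W_i)^2\le4tW_i(\sqrt{F_i}-\sqrt{W_i})^2$. Thus for every $i$,
\begin{equation}\label{eq:split}
f-W=\sigma_i*(u_i+e_i),\qquad\int\frac{u_i^2}{W}\le Ct\varphi,\qquad\|e_i\|_1\le C\varphi\,t^{-1/(2k)}.
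\end{equation}

\emph{Step 2: a partition of the frequencies.}
By (b), each high frequency is damped by some $\sigma_i$, but $i$ depends on the frequency. The $e_i$ are only small in $L^1$, so we must sort the frequencies using measures of moderate total variation.

Put $\gamma_j(\xi):=1-|\E e^{\ii\langle\xi,Z_j\rangle}|^2$ and $N_i:=\sum_{j\in J_i}\gamma_j$. Then $|\widehat\sigma_i|\le e^{-N_i/2}$. Let $\tau_i$ be the law of $\sum_{j\in J_i}B_j(Z_j-Z_j')$. Here $Z_j'$ is a copy of $Z_j$, the variable $B_j$ is $1$ with probability $\theta$ and $0$ otherwise, and all these variables are independent. Then $\widehat\tau_i=\prod_{j\in J_i}(1-\theta\gamma_j)$ takes values in $[0,1]$, and
\begin{equation}\label{eq:tau}
1-\theta N_i\le\widehat\tau_i\le e^{-\theta N_i}.
\end{equation}

Let
\[
\Psi(x):=\sum_{j=m}^{2m-1}\binom{2m-1}{j}x^j(1-x)^{2m-1-j},
\]
the probability of a majority of heads among $2m-1$ coins of bias $x$. A union bound shows that for $x\in[0,1]$,
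\begin{equation}\label{eq:psi}
0\le\Psi(x)\le(4x)^m,\qquad0\le1-\Psi(x)=\Psi(1-x)\le(4(1-x))^m.
\end{equation}
For each of $\Psi$ and $1-\Psi$, the absolute values of the coefficients sum to at most $9^m$. Define signed measures $\kappa_0,\dots,\kappa_k$, which are convolution polynomials in the $\tau_l$, by
\[
\widehat\kappa_0:=\prod_{l=1}^k\Psi(\widehat\tau_l),\qquad\widehat\kappa_i:=\bigl(1-\Psi(\widehat\tau_i)\bigr)\prod_{l<i}\Psi(\widehat\tau_l)\quad(1\le i\le k).
\]
They sum to $\delta_0$, and each has total variation at most $9^{km}$. By (a), each $\kappa_i*\sigma_l$ is supported in the ball about $0$ of radius $4mR/L\le R$.

For $1\le i\le k$, equations \eqref{eq:tau} and \eqref{eq:psi} give
\begin{equation}\label{eq:mult1}
|\widehat\kappa_i\widehat\sigma_i|\le(4\theta N_i)^me^{-N_i/2}\le(8\theta m/e)^m\le K^{-m}
\end{equation}
at every frequency.

Fix $z$ with $|z|\le s$, and let $\partial:=\delta_z-\delta_0$. If $|\xi|\ge1/R'$, then some $N_l(\xi)$ is at least $L$, and so $\widehat\kappa_0(\xi)\le(4e^{-\theta L})^m=K^{-m}$. If $|\xi|<1/R'$, then $|\widehat\partial(\xi)|\le s/R'\le e^{-L}\le K^{-m}$. Hence at every frequency,
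\begin{equation}\label{eq:mult0}
|\widehat\partial\,\widehat\kappa_0|\le2K^{-m}.
\end{equation}

\emph{Step 3: the effect of a translation.}
We use a different decomposition from \eqref{eq:split} with each $\kappa_i$. This gives $f(\cdot-z)-f=Y_1+Y_2$, where
\begin{align*}
Y_1&:=\partial*W+\partial*\kappa_0*\sigma_1*u_1+\sum_{i=1}^k\partial*\kappa_i*\sigma_i*u_i,\\
Y_2&:=\partial*\kappa_0*\sigma_1*e_1+\sum_{i=1}^k\partial*\kappa_i*\sigma_i*e_i .
\end{align*}
Temperedness gives $|\partial*W|\le2(s/R)W$. By Lemma \ref{lemm:plancherel} together with \eqref{eq:split}, \eqref{eq:mult1} and \eqref{eq:mult0},
\begin{equation}\label{eq:Y1}
\int\frac{Y_1^2}{W}\le C\Bigl(K^{-2m}t\varphi+\frac{s^2}{R^2}\Bigr)=C\Bigl(K^{-m}\varphi+\frac{s^2}{R^2}\Bigr).
\end{equation}
By \eqref{eq:split} and the choice of $K$,
\begin{equation}\label{eq:Y2}
\|Y_2\|_1\le C\,9^{km}t^{-1/(2k)}\varphi=C\,2^{-m}\varphi .
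\end{equation}

Let $G:=\{f\ge W/4\}$. On $G$ we have
\[
\bigl(\sqrt{f(\cdot-z)}-\sqrt f\bigr)^2\le\min\Bigl\{\frac{4(Y_1+Y_2)^2}{W},\,|Y_1+Y_2|\Bigr\}\le\frac{16Y_1^2}{W}+2|Y_2|,
\]
as one sees by considering which of $|Y_1|$ and $|Y_2|$ is larger. Off $G$ we bound the left side by $|Y_1|+|Y_2|$. Since $\int_{G^c}W\le4\hel(f,W)\le4\varphi_1$, the Cauchy--Schwarz inequality and \eqref{eq:Y1} give
\[
\int_{G^c}|Y_1|\le C\bigl(K^{-m/2}\varphi+s/R\bigr).
\]
Combining this with \eqref{eq:Y1} and \eqref{eq:Y2}, we obtain $\hel(f(\cdot-z),f)\le C(2^{-m}\varphi+s/R)$. Finally $2^{-m}\le2e^{-cL}$ with $c:=\log2/(3K\log(4K))$, which depends only on $k$.
\end{proof}

\subsection{Sufficiency for absolute continuity}

The second half of the following proof is a case of the Hellinger criterion of Kabanov, Liptser and Shiryaev \cite{KLS}. We include the short argument.

\begin{proof}[Proof of Lemma \ref{lemm:suff}]
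For $y\in[0,1)^d$, let $\mathcal P_n$ be the partition of $\R^d$ into dyadic cubes of side $r_n$, translated by $y$. These partitions are nested. For a probability measure $\nu$, let $T_n\nu$ be the density which is constant on each cube of $\mathcal P_n$ and gives it the same mass as $\nu$.

Put $g_n:=\mu*\eta_{r_{n+2}^2}$. Using convexity twice,
\begin{align*}
\hel(T_{n+1}g_n,T_ng_n)&\le\hel(g_n,T_ng_n)\\
&\le r_n^{-d}\int_{[-r_n,r_n]^d}\hel\bigl(g_n,g_n(\cdot-z)\bigr)\,dz\le2^d\omega_{\sqrt d\,r_n}(g_n).
\end{align*}
When $y$ is uniformly random, a Gaussian displacement of covariance $r_{n+2}^2I$ moves a given point out of its cube in $\mathcal P_{n+1}$ with probability $O(r_{n+2}/r_{n+1})$. So $\|T_{n+1}\mu-T_{n+1}g_n\|_1$ and $\|T_n\mu-T_ng_n\|_1$ have summable means. By \eqref{eq:tv} and the triangle inequality, we can fix $y$ so that the densities $f_n:=T_n\mu$ satisfy $\sum_n\hel(f_{n+1},f_n)<\infty$.

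We now work on the probability space $(\R^d,\mu)$. Let $\Lambda_n:=f_{n+1}/f_n$, and let $b_n(x)$ be the Lebesgue average of $(\sqrt{\Lambda_n}-1)^2$ over the cube of $\mathcal P_n$ containing $x$. Then
\[
\int b_n\,d\mu=\hel(f_{n+1},f_n),\qquad\mu(\Lambda_n>4)\le4\hel(f_{n+1},f_n).
\]
So almost surely $\sum_nb_n<\infty$, and $\Lambda_n\le4$ for all large $n$.

For $x\ge0$ we have $x^2\one_{x\le4}\le2x-1+9(\sqrt x-1)^2$. Averaging this over a cube gives
\[
\E_\mu\bigl[\Lambda_n\one_{\Lambda_n\le4}\mid\mathcal P_n\bigr]\le1+9b_n .
\]
For each $N$, the products $\prod_{N\le j<n}\Lambda_j\one_{\Lambda_j\le4}/(1+9b_j)$ therefore form a non-negative supermartingale, which is almost surely bounded. It follows that $\sup_nf_n<\infty$ for $\mu$-almost every point. The restriction of $\mu$ to $\{\sup_nf_n\le M\}$ is at most $M$ times Lebesgue measure, so $\mu$ is absolutely continuous.
\end{proof}

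\section{Bounding roughness using entropy}\label{sec:entropy}

In this section $g$ is the convolution of a compactly supported probability measure with a Gaussian, so that all entropies are finite. We use two standard facts. Convolution does not decrease entropy. Also, if $\nu$ and $\nu'$ are each compactly supported or Gaussian, then
\begin{equation}\label{eq:submod}
H(g*\nu*\nu')-H(g*\nu)\le H(g*\nu')-H(g).
\end{equation}
This is the data processing inequality, since each side is the mutual information between the summand with law $\nu'$ and the whole sum.

\begin{prop}\label{prop:entropy}
For every $R>0$ we have $\omega_R(g)\le C_d\bigl(H(g*\eta_{R^2})-H(g)\bigr)$.
\end{prop}

\begin{proof}
Put $g_z:=g(\cdot-z)$ and $\bar g:=g*\eta_{R^2}$. Relative entropy dominates $\hel$, so
\[
H(\bar g)-H(g)=\int\Bigl(\int g_z\log\frac{g_z}{\bar g}\Bigr)\eta_{R^2}(z)\,dz\ge\int\hel(g_z,\bar g)\,\eta_{R^2}(z)\,dz .
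\]
For $|z|\le R$ and any $y$,
\[
\hel(g_z,g)=\hel(g_{y+z},g_y)\le2\hel(g_{y+z},\bar g)+2\hel(g_y,\bar g).
\]
Average over $|y|\le R$, and use that $\eta_{R^2}\ge R^{-d}/C_d$ on the ball of radius $2R$.
\end{proof}

\section{Entropy of thinned measures}\label{sec:thin}

\subsection{Consequences of a small deficit}

In this subsection $A$ is a $q$-thinning with $q<1$, and we assume that
\begin{equation}\label{eq:hyp}
D_F(q,n)=O(n^\varepsilon)\quad\text{for some }\varepsilon\in(0,\tfrac14].
\end{equation}
Constants may depend on $F$, on $q$ and on the constant in \eqref{eq:hyp}.

\begin{lemm}\label{lemm:thinrough}
For all sufficiently small $R$ and all $r\in(0,R)$,
\[
\E_A\,\omega_R(\mu_F^A*\eta_{r^2})\le C\Bigl(1+\log\frac Rr\Bigr)\bigl(\log R^{-1}\bigr)^{\varepsilon-1}.
\]
\end{lemm}

\begin{proof}
Consider the non-negative increments
\[
\delta_n:=D_F(q,n+1)-D_F(q,n)=\E_A\bigl[H(\mu_F^A*\eta_{\lambda^{2n}})-H(\mu_F^A*\eta_{\lambda^{2n+2}})\bigr].
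\]
By \eqref{eq:submod}, the right side can only increase if $A$ is replaced by $A\setminus\{0\}$. The measure $\mu_F^{A\setminus\{0\}}$ is the image of $\mu_F^{A'}$ under $\lambda U$, where $A':=\{j\ge0:j+1\in A\}$ is again a $q$-thinning. Rescaling gives $\delta_{n+1}\le\delta_n$. Hence $\delta_n\le D_F(q,n)/n=O(n^{\varepsilon-1})$.

Let $n$ be the largest integer with $\lambda^n\ge2R$, and let $n'$ be the smallest with $\lambda^{n'}\le r$. By Proposition \ref{prop:entropy}, the expected roughness is at most $C_d(\delta_n+\dots+\delta_{n'-1})\le C_d(n'-n)\delta_n$.
\end{proof}

For $\xi\in\R^d$ put $\gamma_j(\xi):=1-|\E e^{\ii\langle\xi,\lambda^jU^jX_j\rangle}|^2$.

\begin{lemm}\label{lemm:fourier}
Let $a_q:=1/(2\log\frac1{1-q})$. If $j_0\ge0$ and $\lambda^{j_0}|\xi|$ is sufficiently large, then
\[
\sum_{j\ge j_0}\gamma_j(\xi)\ge a_q\log\log\bigl(\lambda^{j_0}|\xi|\bigr).
\]
\end{lemm}

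\begin{proof}
Replacing $\xi$ by $(\lambda U^{T})^{j_0}\xi$, we may assume that $j_0=0$. Put $r:=1/|\xi|$, $z:=\pi\xi/|\xi|^2$ and $g:=\mu_F^A*\eta_{r^2}$. Translation by $z$ changes the sign of $\widehat g(\xi)$. So by \eqref{eq:tv},
\[
2e^{-1/2}\bigl|\widehat{\mu_F^A}(\xi)\bigr|\le\|g(\cdot-z)-g\|_1\le2\,\omega_{\pi r}(g)^{1/2}.
\]
Lemma \ref{lemm:thinrough} then gives $\E_A|\widehat{\mu_F^A}(\xi)|^2\le C(\log|\xi|)^{-3/4}$. On the other hand, $1-qx\ge(1-q)^x$ for $x\in[0,1]$, and so
\[
\E_A\bigl|\widehat{\mu_F^A}(\xi)\bigr|^2=\prod_{j\ge0}\bigl(1-q\gamma_j(\xi)\bigr)\ge(1-q)^{\sum_j\gamma_j(\xi)}.
\]
Taking logarithms completes the proof.
\end{proof}

\subsection{Bounding the deficit using separation}

\begin{lemm}\label{lemm:sep}
Suppose that $h_F(q)\ge d\log\lambda^{-1}$. Then there is $C$ such that for all $n\ge1$,
\[
D_F(q,n)\le d\max\Bigl\{0,\log\frac{\lambda^n}{\Delta_{F,n}}\Bigr\}+C.
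\]
\end{lemm}

\begin{proof}
Let $r:=\min\{\lambda^n,\Delta_{F,n}\}$ and $\nu:=\mu_F^{A\cap[0,n)}$. A translate of the support of $\nu$ lies in the support of $\mu_F^{[0,n)}$, so the atoms of $\nu$ are $r$-separated. For a finitely supported measure with $r$-separated atoms, \cite[Lemma 4.1]{Kittle} states that $H(\nu*\eta_{r^2})\ge H(\nu)+d\log r-C_d$. Therefore
\[
\E_AH(\mu_F^A*\eta_{\lambda^{2n}})\ge\E_AH(\nu*\eta_{r^2})\ge n\,h_F(q)+d\log r-C_d\ge d\log\frac r{\lambda^n}-C_d .
\]
All the $\mu_F^A$ are supported in one bounded set, so $H(\mu_F^A*\eta_1)$ is bounded above uniformly in $A$.
\end{proof}

\subsection{Comparing thinning with a change of bias}

The next lemma is a statement about channels with a binary input. The role of $1/e$ is the same as in the theorem of Majani and Rumsey \cite{MR} on the inputs which achieve capacity. Let $B_v$ be $1$ with probability $v$ and $0$ otherwise.

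\begin{lemm}\label{lemm:channel}
Let $0<v<w<1$, let $q:=(v\log v)/(w\log w)$ and let $a\in\R$. Let $G$ be a real random variable independent of $B_v$ and $B_w$, which is either finitely supported or the sum of such a variable and an independent Gaussian. Then
\[
H(G+aB_v)-H(G)\le q\bigl(H(G+aB_w)-H(G)\bigr).
\]
\end{lemm}

\begin{proof}
Let $g$ be the mass function or density of $G$. The left side is the sum or integral over $x$ of $\psi_v(g(x-a),g(x))$, where
\[
\psi_v(s,t):=vs\log s+(1-v)t\log t-\bigl(vs+(1-v)t\bigr)\log\bigl(vs+(1-v)t\bigr).
\]
This function is continuous and homogeneous of degree one. So it suffices to show that $\Phi(s):=q\psi_w(s,1)-\psi_v(s,1)$ is non-negative for $s>0$. We have $\Phi(1)=0$ and
\[
\Phi'(s)=qw\log\frac s{ws+1-w}-v\log\frac s{vs+1-v}.
\]
Thus $\Phi'(1)=0$, and the choice of $q$ gives $\Phi'(s)\to0$ as $s\to\infty$. Next,
\[
s(vs+1-v)\Phi''(s)=qw(1-w)\frac{vs+1-v}{ws+1-w}-v(1-v),
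\]
and the right side is strictly decreasing in $s$ because $v<w$. By Rolle's theorem it vanishes at some $s_0>1$. So $\Phi'$ increases on $(0,s_0)$ and then decreases to $0$. Hence $\Phi'$ is negative on $(0,1)$ and positive on $(1,\infty)$, which gives $\Phi\ge0$.
\end{proof}

\begin{coro}\label{coro:compare}
Let $0<v<w<1$ satisfy \eqref{eq:bias}, and let $A$ be a $q$-thinning with $q:=(v\log v)/(w\log w)<1$. Then for all $\lambda\in(0,1)$ and $n\ge1$,
\[
H\bigl(\mu_{\lambda,v}^{[0,n)}\bigr)\le\E_A\,H\bigl(\mu_{\lambda,w}^{A\cap[0,n)}\bigr).
\]
The same holds after convolving both measures with any $\eta_y$.
\end{coro}

\begin{proof}
Lemma \ref{lemm:channel} says that $H(G+\lambda^jB_v)\le qH(G+\lambda^jB_w)+(1-q)H(G)$. Apply this for $j=0,\dots,n-1$ in turn, conditioning on $A\cap[0,j)$ and taking for $G$ the sum of all the other terms.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

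\subsection{Proof for general self-similar measures}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $k:=\lceil2/(1-q)\rceil\ge3$. With $c=c(k)$ from Theorem \ref{theo:decrease} and $a_q$ from Lemma \ref{lemm:fourier}, put
\[
a:=\min\{a_q/k,\tfrac14\},\qquad\varepsilon:=ca/3 .
\]
These depend only on $q$, and $\varepsilon\le\frac14$. Suppose that $D_F(q,n)=O(n^\varepsilon)$. Recall that $r_n=2^{-n^2}$. For large $n$ we apply Theorem \ref{theo:decrease} with
\[
R:=r_{n-3},\qquad R':=r_{n-1},\qquad s:=\sqrt d\,r_n,\qquad L:=a\log n .
\]
Note that $s\le e^{-L}R'$ when $n$ is large. Write $r:=r_{n+2}$.

Split $\Z_{\ge0}$ into classes $I_1,\dots,I_k$ by assigning each integer to a class uniformly and independently, and put $f_i:=\mu_F^{I_i}*\eta_{r^2/k}$. Whatever the classes are,
\[
f_1*\dots*f_k=\mu_F*\eta_{r^2}.
\]
The union of any $k-2$ classes is a $(1-2/k)$-thinning. Since $1-2/k\ge q$, it can be coupled so as to contain a $q$-thinning. We have $\log(R/r)=O(n)$, and $\log R^{-1}$ is comparable to $n^2$. So by \eqref{eq:mono} and Lemma \ref{lemm:thinrough}, the convolution of any $k-2$ of the $f_i$ has expected roughness $O(n^{2\varepsilon-1})$ at scale $R$.

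Summing over the $\binom k2$ choices, we can fix classes for which (c) holds with $\varphi:=Cn^{2\varepsilon-1}$, where $C$ does not depend on $n$. For large $n$ we have $\varphi\le n^{-1/4}\le e^{-L}$.

Let $j_0$ be the least integer with $\lambda^{j_0}\le r_{n-2}$, and take
\[
Z_j:=\lambda^jU^jX_j,\qquad J_i:=I_i\cap[j_0,\infty),\qquad g_i:=\mu_F^{I_i\cap[0,j_0)}*\eta_{r^2/k}.
\]
Then $f_i=\sigma_i*g_i$. Condition (a) holds for large $n$, since $\sum_{j\ge j_0}\|Z_j\|_\infty=O(r_{n-2})$. If $|\xi|\ge1/R'$, then $\lambda^{j_0}|\xi|\ge\lambda2^{2n-3}\ge e^n$ for large $n$. So Lemma \ref{lemm:fourier} gives
\[
\sum_{j\ge j_0}\gamma_j(\xi)\ge a_q\log n\ge kL,
\]
which is (b). Theorem \ref{theo:decrease} now yields
\[
\omega_{\sqrt d\,r_n}\bigl(\mu_F*\eta_{r_{n+2}^2}\bigr)=O\bigl(n^{2\varepsilon-1-ca}+r_n/r_{n-3}\bigr)=O\bigl(n^{-1-\varepsilon}\bigr).
\]
This is summable, and Lemma \ref{lemm:suff} completes the proof.
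\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:main}]
By Lemma \ref{lemm:sep}, $D_F(q,n)=O(n^\delta)$ for every $\delta>0$. So Theorem \ref{theo:main} applies.
\end{proof}

\subsection{Proof of the results for Bernoulli convolutions}

The only arithmetic we need is Garsia's separation argument \cite[Lemma 1.51]{Garsia62}.

\begin{lemm}\label{lemm:garsia}
Let $\beta=\lambda^{-1}$ be a Salem number of degree $N$, and let $F$ consist of maps $x\mapsto\lambda x+a_i$ with $a_i\in\Z[\beta]$. Then there is $C$ such that $\Delta_{F,n}\ge\lambda^n(Cn)^{-N}$ for all $n\ge1$.
\end{lemm}

\begin{proof}
The difference of two distinct atoms is $\lambda^{n-1}\alpha$, where $\alpha=\sum_{j<n}b_j\beta^j\ne0$ and each $b_j$ is a difference of two of the $a_i$. Under each of the other $N-1$ embeddings of $\mathbb Q(\beta)$, the image of $\alpha$ has modulus $O(n)$. The norm of $\alpha$ is a non-zero integer, and the bound follows.
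\end{proof}

In particular $\mu_F^{[0,n)}$ has $O(\beta^nn^N)$ atoms. This gives the bound $h_{\lambda,v}(1)\le\log\lambda^{-1}$ mentioned in the introduction.

\begin{proof}[Proof of Theorem \ref{theo:salem}]
By Lemma \ref{lemm:garsia}, Corollary \ref{coro:main} applies to the maps $x\mapsto\lambda x$ and $x\mapsto\lambda x+1$ with probabilities $1-v$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bias}]
If $\dim\mu_{\lambda,v}=1$, then $h_{\lambda,v}(1)=\log\lambda^{-1}$ by \eqref{eq:hochman}. Corollary \ref{coro:compare} gives $h_{\lambda,w}(q)\ge h_{\lambda,v}(1)$ with $q=(v\log v)/(w\log w)<1$. So $\mu_{\lambda,w}$ is absolutely continuous by Theorem \ref{theo:salem}.

For the last claim, let $v_c$ be the infimum of those $v\in(0,1/e]$ with $\dim\mu_{\lambda,v}=1$, and let $v_c:=1/e$ if there are none. The function $v\log v^{-1}$ is strictly increasing on $(0,1/e]$, so the first claim applies to every $w\in(v_c,1/e]$.
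\end{proof}

\section{Further examples}\label{sec:examples}

\subsection{Other digit sets}

Lemma \ref{lemm:garsia} allows any finite set of digits in $\Z[\beta]$, and after rescaling any finite set in $\mathbb Q(\beta)$. So Theorem \ref{theo:salem} holds for every self-similar measure on $\R$ with ratio $\beta^{-1}$, digits in $\mathbb Q(\beta)$ and arbitrary probabilities.

\subsection{Examples in dimension two}

We identify $\R^2$ with $\mathbb C$.

\begin{prop}
Let $\beta$ be a non-real algebraic integer with $|\beta|>1$, all of whose conjugates other than $\beta$ and $\bar\beta$ lie in the closed unit disc. Let $F$ consist of maps $z\mapsto z/\beta+a_i$ with $a_i\in\Z[\beta]$. If $h_F(q)=2\log|\beta|$ for some $q<1$, then $\mu_F$ is absolutely continuous.
\end{prop}

\begin{proof}
Let $N$ be the degree of $\beta$. The norm argument of Lemma \ref{lemm:garsia} now gives $|\alpha|^2\ge(Cn)^{-N}$. So Corollary \ref{coro:main} applies with $d=2$ and $\lambda=|\beta|^{-1}$.
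\end{proof}

\subsection{Arbitrary parameters}

Theorem \ref{theo:bias} has a version for every $\lambda$, algebraic or not. Write $D_{\lambda,v}(q,n)$ for the entropy deficit of the Bernoulli convolution.

\begin{prop}
Let $\lambda\in(0,1)$, and suppose that $D_{\lambda,v}(1,n)=O(n^\delta)$ for every $\delta>0$. Then $\mu_{\lambda,w}$ is absolutely continuous for every $w\in(v,1)$ satisfying \eqref{eq:bias}.
\end{prop}

\begin{proof}
The digits with index at least $n$ contribute a term of size $O(\lambda^n)$. By \eqref{eq:submod}, removing them lowers $H(\mu_{\lambda,v}*\eta_{\lambda^{2n}})$ by at most a constant. So Corollary \ref{coro:compare} gives $D_{\lambda,w}(q,n)\le D_{\lambda,v}(1,n)+O(1)$ with $q=(v\log v)/(w\log w)<1$, and Theorem \ref{theo:main} applies.
\end{proof}

Thus for each $\lambda$ there is at most one bias in $(0,1/e]$ at which the Bernoulli convolution is singular and yet its entropy deficit grows more slowly than every power of $n$.

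\begin{thebibliography}{99}

\bibitem{AFKP} S.~Akiyama, D.-J.~Feng, T.~Kempton and T.~Persson, \emph{On the Hausdorff dimension of Bernoulli convolutions}, Int. Math. Res. Not. (2020), 6569--6595.

\bibitem{ABBN} S.~Artstein, K.~Ball, F.~Barthe and A.~Naor, \emph{Solution of Shannon's problem on the monotonicity of entropy}, J. Amer. Math. Soc. \textbf{17} (2004), 975--982.

\bibitem{BV} E.~Breuillard and P.~P.~Varj\'u, \emph{Entropy of Bernoulli convolutions and uniform exponential growth of linear groups}, J. Anal. Math. \textbf{140} (2020), 443--481.

\bibitem{CFMZ1} G.~Cheng, X.~Fang, X.~Ma and H.~Zhang, \emph{Absolute continuity and sharp $L^r$ thresholds for rational Bernoulli convolutions}, arXiv:2612.33422.

\bibitem{CFMZ2} G.~Cheng, X.~Fang, X.~Ma and H.~Zhang, \emph{Absolute continuity and sharp integrability thresholds for algebraic Bernoulli convolutions outside the Salem case}, arXiv:2612.39357.

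\bibitem{CFMZ3} G.~Cheng, X.~Fang, X.~Ma and H.~Zhang, \emph{Dimension drop and entropy rigidity for Salem Bernoulli convolutions}, arXiv:2612.50719.

\bibitem{Erdos} P.~Erd\H{o}s, \emph{On a family of symmetric Bernoulli convolutions}, Amer. J. Math. \textbf{61} (1939), 974--976.

\bibitem{Finner} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{Garsia62} A.~M.~Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. \textbf{102} (1962), 409--432.

\bibitem{Garsia63} A.~M.~Garsia, \emph{Entropy and singularity of infinite convolutions}, Pacific J. Math. \textbf{13} (1963), 1159--1169.

\bibitem{Hochman} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem{JL} S.~Junk and H.~Lacoin, \emph{Strong disorder and very strong disorder are equivalent for directed polymers}, arXiv:2402.02562.

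\bibitem{KLS} Yu.~M.~Kabanov, R.~Sh.~Liptser and A.~N.~Shiryaev, \emph{On the question of absolute continuity and singularity of probability measures}, Mat. Sb. \textbf{104} (1977), 227--247.

\bibitem{Kittle} S.~Kittle, \emph{Absolutely continuous self-similar measures with exponential separation}, arXiv:2103.12684.

\bibitem{KK1} S.~Kittle and C.~Kogler, \emph{On absolute continuity of inhomogeneous and contracting on average self-similar measures}, arXiv:2409.18936.

\bibitem{KK2} S.~Kittle and C.~Kogler, \emph{On $L^p$ density of self-similar measures and Bernoulli convolutions}, arXiv:2611.17277.

\bibitem{LW} L.~H.~Loomis and H.~Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

\bibitem{MR} E.~E.~Majani and H.~Rumsey, \emph{Two results on binary-input discrete memoryless channels}, Proc. IEEE Int. Symp. Inform. Theory (1991), 104.

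\bibitem{OpenAI} OpenAI, \emph{Arithmetic classification and non-Pisot singularity for Bernoulli convolutions}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{PSS} Y.~Peres, W.~Schlag and B.~Solomyak, \emph{Sixty years of Bernoulli convolutions}, Fractal geometry and stochastics II, Progr. Probab. \textbf{46}, Birkh\"auser, 2000, 39--65.

\bibitem{Shmerkin} P.~Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014), 946--958.

\bibitem{SV} K.~Simon and L.~V\'ag\'o, \emph{Singularity versus exact overlaps for self-similar measures}, arXiv:1702.06785.

\bibitem{Solomyak} B.~Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. (2) \textbf{142} (1995), 611--625.

\bibitem{Varju} P.~P.~Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. \textbf{32} (2019), 351--397.

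\end{thebibliography}

\end{document}
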